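\documentclass{amsart}
\usepackage{amsthm,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{conjecture}[proposition]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\newtheorem*{definition}{Definition}

\newcommand{\reals}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cH}{\mathcal H}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[A percolation bound for Laplacians]{A percolation bound for Laplacians of graphs and simplicial complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Laplacian eigenvalues of matroids and of shifted complexes are given by one formula: their generating function is the expected Poincar\'e polynomial under site percolation. The formula predicts a spectrum for every simplicial complex, and we prove that the prediction bounds the true Laplacian determinant from above. The bound is sharp for graphs, and in the top dimension for flag complexes and balanced complexes. In these cases equality holds exactly when the corresponding Laplacians of all minors have integer eigenvalues. For an arbitrary complex in dimension $i$, the bound holds after the eigenvalues are divided by a constant that is at most $i+1$.

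For graphs we obtain an upper bound on the number of spanning trees that is attained exactly by cographs. It strengthens both the bound of Klee, Narayanan, and Sauermann and the Ferrers bound conjectured by Ehrenborg and proved by Ho.
\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

The combinatorial Laplacian of a simplicial complex rarely has an integer spectrum. Kook, Reiner, and Stanton \cite{KRS} proved that it does for independence complexes of matroids, and Duval and Reiner \cite{DR} proved the same for shifted complexes. Their formulas look unrelated: the first involves flats and M\"obius functions, and the second a conjugate degree sequence. Duval \cite{Duval} then found that the two spectra obey one deletion--contraction identity, the \emph{spectral recursion}, and asked what lies behind this.

A second question in \cite{DR,Duval} is whether such exact formulas are the equality cases of an inequality for arbitrary complexes. The model is the Grone--Merris conjecture, proved by Bai \cite{Bai}, which says that the Laplacian spectrum of a graph is majorized by its conjugate degree sequence. Equality holds for shifted graphs. The extension to complexes conjectured in \cite{DR} has been disproved by Huang \cite{Huang} and by Zhang, Song, and Fan \cite{ZSF}. The latter paper proves a different majorization, using degrees of codimension-one faces. Neither majorization is an equality for matroids in general, as the $4$-cycle shows.

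We approach both questions through site percolation. Keep each vertex independently with probability $1-q$, and allow the boundary map to remove only the vertices that were kept. For matroids and for shifted complexes, the expected Poincar\'e polynomial of this random chain complex equals the generating function of the Laplacian eigenvalues (Corollary \ref{th:formula}). For any other complex, the same expectation defines a \emph{predicted spectrum}. It has one eigenvalue $\abs{A}$ for each nonempty set $A$ of vertices, with an integer multiplicity $m_A$ that may be negative.

Our main result (Theorems \ref{th:main} and \ref{th:sharp}) compares the two spectra. It is the \emph{percolation bound}
\begin{equation}\label{eq:intro}
\prod_{\lambda\neq0}(z+\lambda)\ \leq\ \prod_{A\neq\emptyset}(z+\abs{A})^{m_A}
\qquad(z\geq0),
\end{equation}
together with its version for arbitrary vertex weights. Here $\lambda$ runs over the eigenvalues of $\partial_i^*\partial_i$. We prove \eqref{eq:intro} for all graphs, and in the top dimension for all flag complexes and all balanced complexes. In these cases, equality for a single $z$ is equivalent to integrality of the corresponding spectra of all minors. It is also equivalent to the weighted eigenvalues being sums of vertex weights.

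For a connected graph $G$ with $n$ vertices and degrees $d_v$, the case $z=0$ bounds the number $\tau(G)$ of spanning trees (Theorem \ref{th:graphs}):
\begin{equation}\label{eq:trees}
\tau(G)\leq\frac{1}{n^2}\prod_v(d_v+1)\cdot
\exp\Bigl(-\int_0^\infty\Ex\bigl(\kappa(G[T_s])-1\bigr)_+\frac{ds}{s}\Bigr).
\end{equation}
Here $\kappa$ counts components, and $T_s$ contains each vertex independently with probability $1-e^{-s}$. Equality holds exactly for cographs, that is, graphs with no induced $3$-edge path. Dropping the exponential factor gives the bound of Klee, Narayanan, and Sauermann \cite{KNS}. A limit of the weighted inequality gives Ehrenborg's Ferrers bound for bipartite graphs, recently proved by Ho \cite{Ho}, with a similar extra factor (Corollary \ref{th:ferrers}). Bai's theorem bounds the left side of \eqref{eq:intro} from below, so it complements our result.

The arguments of \cite{KNS,Ho} use Hadamard's inequality or induction. Ours treats the Laplacian determinant as a function of the vertex weights. There is a second-order differential operator for which the logarithm of the predicted determinant is harmonic, while the logarithm of the true determinant is subharmonic (Lemma \ref{th:subharmonic}). The bound then follows from the maximum principle.

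For arbitrary complexes our result is weaker. We obtain \eqref{eq:intro} only with $\lambda$ replaced by $\lambda/c$, where $c\leq i+1$. We conjecture that $c=1$ always suffices, but Example \ref{ex:rp2} shows that subharmonicity can then fail. We also do not determine the largest class of complexes satisfying the spectral recursion.

Section \ref{se:weights} defines weighted Laplacians and the predicted spectrum. Section \ref{se:formula} shows that the prediction is exact for matroids and shifted complexes. The percolation bound is proved in Section \ref{se:bound} and applied to graphs in Section \ref{se:graphs}. Section \ref{se:constant} discusses the constant $c$.

\section{Weighted Laplacians of simplicial pairs}\label{se:weights}

Let $V$ be an ordered set of $n$ vertices. Following \cite{Duval}, we work with a \emph{simplicial pair} $\Delta'\subseteq\Delta$ of complexes on $V$, which we identify with the set of faces $\Phi=\Delta\setminus\Delta'$. A single complex is the case $\Delta'=\emptyset$. An element of $V$ need not lie in any face. Let $\Phi_i$ be the set of $i$-dimensional faces in $\Phi$, and let $C_i$ be the space of real $i$-chains of the pair, with the oriented faces $[F]$, $F\in\Phi_i$, as orthonormal basis.

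For $e\in V$, let $\partial^e\colon C_i\to C_{i-1}$ be the part of the boundary map that removes $e$. Thus $\partial^e[e,v_1,\ldots,v_i]=[v_1,\ldots,v_i]$, where faces outside $\Phi$ count as zero, and $\partial^e[F]=0$ if $e\notin F$. For $T\subseteq V$, put $\partial^T=\sum_{e\in T}\partial^e$.

If $F\subseteq V\setminus T$, then
$$
\Phi[F,T]=\{H\subseteq T\colon H\cup F\in\Phi\}
$$
is a simplicial pair on $T$. It is obtained by contracting (taking the link of) the vertices of $F$ and deleting the other vertices outside $T$. We call these pairs the \emph{minors} of $\Phi$. Listing the vertices of $T$ first in every face shows that
\begin{equation}\label{eq:minors}
(C_\bullet,\partial^T)\cong\bigoplus_{F\subseteq V\setminus T}C_{\bullet-\abs{F}}(\Phi[F,T]),
\end{equation}
an orthogonal direct sum of chain complexes.

A \emph{weight} is a vector $y\in[0,\infty)^V$. We write $y_A=\sum_{e\in A}y_e$, and we write $\one_T$ for the indicator vector of $T$.

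\begin{definition}
The \emph{weighted boundary map} is $\partial_i(y)=\sum_e\sqrt{y_e}\,\partial^e\colon C_i\to C_{i-1}$. The \emph{weighted Laplacians} are
$$
L''_i(y)=\partial_i(y)^*\partial_i(y)
\quad\text{and}\quad
L_i(y)=L''_i(y)+\partial_{i+1}(y)\partial_{i+1}(y)^*.
$$
\end{definition}

The weight $y=\one_V$ gives the operators $L''_i$ and $L_i$ of \cite{Duval}. Vertex-weighted Laplacians have been studied for graphs by Chung and Langlands \cite{CL}, for matroids by Denham \cite{Denham}, and for shifted complexes by Duval, Klivans, and Martin \cite{DKM}. Let $r_i(T)$ be the rank of $\partial^T\colon C_i\to C_{i-1}$.

\begin{lemma}\label{th:gauge}
Let $y$ have support $T$, and let $D$ be the operator that multiplies each $[F]$ by $\prod_{e\in F\cap T}\sqrt{y_e}$.
\begin{enumerate}
\item $D\,\partial_i(y)D^{-1}=\partial^T$, and $D(\partial^e)^*D^{-1}=\sqrt{y_e}\,(\partial^e)^*$ for $e\in T$.
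\item $L''_i(y)$ has rank $r_i(T)$, and $DL''_i(y)D^{-1}=\sum_{e\in T}y_e(\partial^e)^*\partial^T$.
\item The eigenvalues of $L''_i(y)$ lie in $[0,y_V]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is checked on each matrix entry, and it implies (2). For the full simplex on $V$ we have $L_i(y)=y_V\cdot\mathrm{id}$, so its weighted boundary map has norm at most $\sqrt{y_V}$. The matrix $\partial_i(y)$ for $\Phi$ is a submatrix of that one, which proves (3).
\end{proof}

By M\"obius inversion, every function $r\colon2^V\to\mathbb Z$ with $r(\emptyset)=0$ has a unique expansion
\begin{equation}\label{eq:m}
r(T)=\sum_{A\cap T\neq\emptyset}m_A,
\end{equation}
with integers $m_A$ indexed by the nonempty subsets of $V$. Put
$$
Q_r(y,z)=\prod_{A\neq\emptyset}(z+y_A)^{m_A}.
$$

\begin{definition}
The \emph{predicted spectrum} of $L''_i(y)$ consists of the numbers $y_A$, with the multiplicities $m_A$ given by \eqref{eq:m} for $r=r_i$.
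\end{definition}

By \eqref{eq:minors}, these multiplicities depend only on the face numbers and Betti numbers of the minors of $\Phi$. To relate them to percolation, let $T_s\subseteq V$ contain each vertex $v$ independently with probability $1-\exp(-sy_v)$. Then
\begin{equation}\label{eq:expect}
\Ex\,r(T_s)=\sum_Am_A\bigl(1-\exp(-sy_A)\bigr).
\end{equation}

\begin{lemma}\label{th:compare}
Suppose $r$ and $r'$ vanish at $\emptyset$ and agree at $V$. If $y$ is strictly positive and $z\geq0$, then
$$
\log\frac{Q_{r'}(y,z)}{Q_r(y,z)}
=\int_0^\infty\exp(-zs)\,\Ex\bigl[r'(T_s)-r(T_s)\bigr]\frac{ds}{s}.
$$
\end{lemma}

\begin{proof}
The numbers $a_A=m'_A-m_A$ sum to zero. By \eqref{eq:expect}, the integrand is therefore $\sum_Aa_A\bigl(\exp(-s)-\exp(-(z+y_A)s)\bigr)/s$. Now use Frullani's integral $\int_0^\infty(\exp(-s)-\exp(-\lambda s))\,ds/s=\log\lambda$.
\end{proof}

\begin{example}\label{ex:path}
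Take the path with edges $ab$, $bc$, $cd$, and $i=1$. The sets $\{b\}$, $\{c\}$, $\{a,b,c\}$, and $\{b,c,d\}$ have $m_A=1$, the set $\{b,c\}$ has $m_A=-1$, and all other multiplicities vanish. The true eigenvalues are $2$ and $2\pm\sqrt2$. Thus
$$
\det(z+L''_1)=\frac{(z+1)^2(z+3)^2-1}{z+2}=Q_{r_1}(\one_V,z)-\frac1{z+2}.
$$
\end{example}

\section{Matroids and shifted complexes}\label{se:formula}

We show here that the prediction is exact whenever integrality passes to all minors. The proof compares moments and uses no other structure.

\begin{theorem}\label{th:exact}
Fix $i$, and suppose that $L''_i(\one_T)$ has integer eigenvalues for every $T\subseteq V$. Then each $j\geq1$ is an eigenvalue of $L''_i$ with multiplicity $\sum_{\abs{A}=j}m_A$.
\end{theorem}

\begin{proof}
For $T\subseteq V$, put
$$
\phi_T(q)=\sum_\lambda(q^\lambda-1)-\sum_Am_A\bigl(q^{\abs{A\cap T}}-1\bigr),
$$
where $\lambda$ runs over the eigenvalues of $L''_i(\one_T)$. By the hypothesis and Lemma \ref{th:gauge}, this is a polynomial of degree at most $\abs{T}$. It satisfies $\phi_T(1)=0$ and $\phi_T(0)=-r_i(T)+r_i(T)=0$. We prove $\phi_T=0$ by induction on $\abs{T}$, the case $T=\emptyset$ being trivial.

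For $j\geq1$, let $g_j(y)=\tr L''_i(y)^j-\sum_Am_Ay_A^j$. Lemma \ref{th:gauge}(2) and continuity show that $g_j$ is a polynomial in $y$ of degree at most $j$. If $j<\abs{T}$, then each of its monomials omits some variable indexed by $T$, so
$$
\sum_{U\subseteq T}(-1)^{\abs{U}}g_j(\one_U)=0.
$$
Now $g_j(\one_U)$ is the value of $(q\,d/dq)^j\phi_U$ at $q=1$, and by induction it vanishes for $U\neq T$. Hence $g_j(\one_T)=0$ for $1\leq j<\abs{T}$. So $\phi_T$ vanishes to order $\abs{T}$ at $q=1$, and is a constant multiple of $(1-q)^{\abs{T}}$. The constant is $\phi_T(0)=0$.
\end{proof}

The \emph{spectrum polynomial} of \cite{Duval} is $S_\Phi(t,q)=\sum_it^{i+1}\sum_\lambda q^\lambda$, where $\lambda$ runs over the eigenvalues of $L_i$. Let $B_\Phi(t)=\sum_i\tilde\beta_i(\Phi)t^{i+1}$ be the Poincar\'e polynomial of reduced real homology. A pair is \emph{Laplacian integral} if every $L_i$ has integer eigenvalues.

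\begin{corollary}\label{th:formula}
If every minor of $\Phi$ is Laplacian integral, then
\begin{equation}\label{eq:formula}
S_\Phi(t,q)=\sum_{T\subseteq V}q^{n-\abs{T}}(1-q)^{\abs{T}}
\sum_{F\subseteq V\setminus T}t^{\abs{F}}B_{\Phi[F,T]}(t).
\end{equation}
In particular, \eqref{eq:formula} holds for independence complexes of matroids and for shifted complexes.
\end{corollary}

\begin{proof}
Since $\partial^2=0$, the nonzero eigenvalues of $L_i$ are those of $L''_i$ together with those of $L''_{i+1}$. By this fact and \eqref{eq:minors}, Theorem \ref{th:exact} applies in every dimension. Let $T$ contain each vertex independently with probability $1-q$. By \eqref{eq:expect}, the sum of $1-q^\lambda$ over the eigenvalues of $L''_i$ is $\Ex\,r_i(T)$. The coefficient of $t^{i+1}$ in $S_\Phi$ is therefore
$$
\Ex\bigl[\abs{\Phi_i}-r_i(T)-r_{i+1}(T)\bigr]=\Ex\dim H_i(C_\bullet,\partial^T),
$$
and \eqref{eq:minors} gives \eqref{eq:formula}. Nonempty minors of matroid complexes are matroid complexes, and minors of shifted complexes are shifted. Both classes are Laplacian integral \cite{KRS,DR}.
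\end{proof}

\begin{remark}
The spectral recursion of \cite{Duval} is
$$
S_\Delta=qS_{\Delta-e}+qtS_{\Delta/e}+(1-q)S_{(\Delta-e,\Delta/e)}.
$$
Formula \eqref{eq:formula} accounts for its coefficients. The sets $T$ that omit $e$ contribute $qS_{\Delta-e}+qtS_{\Delta/e}$. For matroids and shifted complexes, the error term $S_{(\Delta-e,\Delta/e)}$ is thus the expected Poincar\'e polynomial conditioned on $e\in T$.
\end{remark}

\section{Arbitrary simplicial pairs}\label{se:bound}

Throughout this section we fix $\Phi$ and $i\geq0$, and write $r=r_i$ and $L(y)=L''_i(y)$. In Subsection \ref{su:exchange} we bound the eigenvalues of an operator that moves a vertex from one face to another. This operator controls the second derivatives of $\log\det(z+L(y))$, which we compute in Subsection \ref{su:subharmonic}. Subsection \ref{su:maximum} applies the maximum principle.

\subsection{The exchange operator}\label{su:exchange}

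Give $\mathrm{Hom}(C_i,C_{i-1})$ the inner product $\langle X,X'\rangle=\tr(X^*X')$.

\begin{definition}
The \emph{exchange operator} on $\mathrm{Hom}(C_i,C_{i-1})$ is
$$
\sigma(X)=\sum_{e\in V}\partial^eX^*\partial^e.
$$
The \emph{exchange constant} $c=c_i(\Phi)$ is the least number $c\geq1$ such that $\langle X,\sigma X\rangle\leq c\langle X,X\rangle$ for all $X$.
\end{definition}

Cyclicity of the trace shows that $\sigma$ is self-adjoint, and transposing gives
\begin{equation}\label{eq:sigma}
\langle X,\sigma X\rangle=\sum_e\tr\bigl((\partial^e)^*X(\partial^e)^*X\bigr).
\end{equation}

\begin{lemma}\label{th:exchange}
We always have $c_i(\Phi)\leq i+1$. Moreover, $c_i(\Phi)=1$ if $i\leq1$, or if the $1$-skeleton of $\Delta$ has no clique on $i+2$ vertices.
\end{lemma}

\begin{proof}
For $F\in\Phi_i$ and $W\in\Phi_{i-1}$, let $E(F,W)$ send $[F]$ to $[W]$ and all other faces to zero. Then
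$$
\sigma E(F,W)=\sum_e\pm E(W\cup e,F\setminus e),
$$
where the sum is over those $e\in F\setminus W$ for which $W\cup e$ and $F\setminus e$ lie in $\Phi$. Call such an $e$ an \emph{exchange} for $(F,W)$. The eigenvalues of $\sigma$ are bounded by the largest absolute row sum of its matrix, that is, by the largest number of exchanges for one pair. This number is at most $\abs{F}=i+1$.

If $e\neq e'$ are exchanges for $(F,W)$, then $W\cup e$, $W\cup e'$, and $\{e,e'\}$ are faces of $\Delta$. So $W\cup\{e,e'\}$ is a clique on $i+2$ vertices. If there is no such clique, each pair has at most one exchange, and $c=1$.

It remains to treat $i=1$. The matrix of $\sigma$ is a principal submatrix of the one for the complete graph on $V$, so we may assume that $\Phi$ is the complete graph. If $W\subseteq F$, then $\sigma$ fixes $E(F,W)$. The other basis elements fall into blocks of three, one for each triple $\{u,v,w\}$. Write $E(uv,w)=-E(vu,w)$ for the map sending $[u,v]$ to $[w]$. Then
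$$
\sigma E(uv,w)=E(uw,v)-E(vw,u)=-E(wu,v)-E(vw,u).
$$
In the basis $E(uv,w)$, $E(vw,u)$, $E(wu,v)$, the block therefore has zero diagonal and all other entries $-1$. Its eigenvalues are $1$, $1$, and $-2$.
\end{proof}

The clique condition holds when $\Delta$ is an $i$-dimensional \emph{flag} complex, in which every clique is a face. It also holds when $\Delta$ is an $i$-dimensional \emph{balanced} complex, whose $1$-skeleton is $(i+1)$-colorable.

\subsection{Subharmonicity}\label{su:subharmonic}

Fix a nonempty $T\subseteq V$. Let $\Omega_T$ be the set of pairs $(y,z)$ in which $y$ has support $T$ and $z\geq0$. On smooth functions on $\Omega_T$, define
$$
\cH=\sum_{e\in T}y_e\frac{\partial^2}{\partial y_e^2}
+z\frac{\partial^2}{\partial z^2}+\frac{\partial}{\partial z}.
$$
Operators of this type generate the Feller and Wright--Fisher diffusions of population genetics; see \cite{EM}. We need only direct calculations. If $\ell=z+y_A$ and $g$ is a function of one variable, then
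\begin{equation}\label{eq:radial}
\cH\,g(\ell)=\ell g''(\ell)+g'(\ell).
\end{equation}
In particular, $\cH\log(z+y_A)=0$ for every $A$.

On $\Omega_T$, put
$$
p_T(y,z)=\prod_{\lambda\neq0}(z+\lambda/c)=z^{r(T)-\abs{\Phi_i}}\det\bigl(z+L(y)/c\bigr),
$$
where $\lambda$ runs over the eigenvalues of $L(y)$. By Lemma \ref{th:gauge}(2), $p_T$ is a homogeneous polynomial of degree $r(T)$. It is positive on $\Omega_T$.

\begin{lemma}\label{th:subharmonic}
We have $\cH\log p_T\geq0$ on $\Omega_T$.
\end{lemma}

\begin{proof}
By continuity we may assume $z>0$. Since $\cH\log z=0$, we may replace $\log p_T$ by $f=\log\det(cz+L(y))$. Let $R=(cz+L(y))^{-1}$ and $X=\partial_i(y)R$. Then
$$
z\frac{\partial^2f}{\partial z^2}+\frac{\partial f}{\partial z}
=c\tr(R-czR^2)=c\tr\bigl(RL(y)R\bigr)=c\langle X,X\rangle.
$$

By Lemma \ref{th:gauge}(2), we also have $f=\log\det(cz+M)$, where the matrix $M=\sum_{e\in T}y_e(\partial^e)^*\partial^T$ is linear in $y$. Hence
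$$
\frac{\partial^2f}{\partial y_e^2}
=-\tr\Bigl(\bigl((\partial^e)^*\partial^T(cz+M)^{-1}\bigr)^2\Bigr).
$$
Lemma \ref{th:gauge}(1) gives $D^{-1}(\partial^e)^*\partial^T(cz+M)^{-1}D=y_e^{-1/2}(\partial^e)^*X$, so
$$
y_e\frac{\partial^2f}{\partial y_e^2}=-\tr\bigl((\partial^e)^*X(\partial^e)^*X\bigr)
\qquad(e\in T).
$$
If $e\notin T$, then $X$ does not change whether a face contains $e$. In that case $(\partial^e)^*X(\partial^e)^*=0$, and $e$ contributes nothing to \eqref{eq:sigma}. Summing, we obtain
$$
\cH f=c\langle X,X\rangle-\langle X,\sigma X\rangle\geq0.\qedhere
$$
\end{proof}

The functions we will compare may have logarithmic singularities where $z$ and some $y_e$ vanish together. We control them with a barrier, as in the Phragm\'en--Lindel\"of method.

\begin{lemma}\label{th:barrier}
The function
$$
\psi=\sqrt{z+y_T}\;\sum_{e\in T}\Bigl(\frac1{\sqrt{z+y_e}}+\frac{\sqrt{y_e}}{z+y_e}\Bigr)
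$$
is homogeneous of degree $0$, and $\cH\psi<0$ on $\Omega_T$.
\end{lemma}

\begin{proof}
Write $\ell=z+y_e$. By \eqref{eq:radial}, $\cH\ell^{-1/2}=\frac14\ell^{-3/2}$ and $\cH\ell^{-1}=\ell^{-2}$. Thus
$$
\cH\frac{\sqrt{y_e}}{\ell}
=\frac{\sqrt{y_e}}{\ell^2}-\frac{\sqrt{y_e}}{\ell^2}-\frac1{4\ell\sqrt{y_e}}
\leq-\frac14\ell^{-3/2}.
$$
So the sum $g$ in the definition of $\psi$ satisfies $\cH g\leq0$. It is positive and homogeneous of degree $-1/2$. Put $N=z+y_T$. The product rule, Euler's identity, and \eqref{eq:radial} give
\begin{align*}
\cH(\sqrt N\,g)
&=\sqrt N\,\cH g
+\frac1{\sqrt N}\Bigl(\sum_{e\in T}y_e\frac{\partial g}{\partial y_e}+z\frac{\partial g}{\partial z}\Bigr)
+\frac{g}{4\sqrt N}\\
&=\sqrt N\,\cH g-\frac{g}{4\sqrt N}<0.\qedhere
\end{align*}
\end{proof}

\subsection{The percolation bound}\label{su:maximum}

\begin{theorem}\label{th:main}
Let $\Phi$ be a simplicial pair with exchange constant $c=c_i(\Phi)\leq i+1$. For every strictly positive weight $y$ and every $z\geq0$,
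\begin{equation}\label{eq:main}
\prod_{\lambda\neq0}(z+\lambda/c)\leq\prod_{A\neq\emptyset}(z+y_A)^{m_A},
\end{equation}
where $\lambda$ runs over the eigenvalues of $L''_i(y)$. If equality holds at one such point $(y,z)$, then it holds at all of them.
\end{theorem}

\begin{proof}
For $z>0$ and any weight $y$, define the continuous function
$$
u(y,z)=\sum_Am_A\log\Bigl(1+\frac{y_A}z\Bigr)-\log\det\Bigl(1+\frac{L(y)}{cz}\Bigr).
$$
It is homogeneous of degree $0$. If the support of $y$ lies in a nonempty set $T$, then the powers of $z$ cancel by \eqref{eq:m}, and
\begin{equation}\label{eq:u}
u=\sum_{A\cap T\neq\emptyset}m_A\log(z+y_A)-\log p_T.
\end{equation}
This formula extends $u$ smoothly to all of $\Omega_T$. By \eqref{eq:radial} and Lemma \ref{th:subharmonic}, we have $\cH u\leq0$ there. Clearly $u(0,z)=0$. We prove that $u\geq0$ on $\Omega_T$ by induction on $\abs{T}$. The case $T=V$ is \eqref{eq:main}.

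Let $\Sigma$ be the compact simplex of nonnegative pairs $(y,z)$ with $y$ supported in $T$ and $z+y_T=1$. Let $\delta=\min_{e\in T}(z+y_e)$. The set $\Sigma^+=\{\delta>0\}$ consists of the points of $\Sigma$ that have $z>0$ or lie in $\Omega_T$, so $u$ and $\psi$ are continuous on it. On $\Sigma^+$ we have $p_T\leq1$, by Lemma \ref{th:gauge}(3). We also have $\delta\leq z+y_A\leq1$ whenever $A$ meets $T$. Hence, for $\varepsilon>0$,
$$
u+\varepsilon\psi\geq\Bigl(\sum_A\abs{m_A}\Bigr)\log\delta+\varepsilon\delta^{-1/2}.
$$
The right side tends to $+\infty$ as $\delta\to0$, so $u+\varepsilon\psi$ attains a minimum on $\Sigma^+$.

Suppose that this minimum is negative. If some $y_e$ with $e\in T$ vanished at the minimum point, then $z$ would be positive, and induction would give $u\geq0$ there. So the point lies in $\Omega_T$. By homogeneity, it minimizes $u+\varepsilon\psi$ on all of $\Omega_T$. The second derivative in each $y_e$ is then nonnegative. If $z>0$, the first derivative in $z$ vanishes and the second is nonnegative. If $z=0$, the first derivative in $z$ is nonnegative. In both cases $\cH(u+\varepsilon\psi)\geq0$, which contradicts $\cH u\leq0$ and Lemma \ref{th:barrier}. Thus $u+\varepsilon\psi\geq0$, and letting $\varepsilon\to0$ completes the induction.

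For the last assertion, substitute $z=\abs{\zeta}^2$ with $\zeta\in\reals^2$. Then $u$ becomes a smooth nonnegative function on the connected open set $(0,\infty)^V\times\reals^2$, and $\cH$ becomes the locally uniformly elliptic operator
$$
\sum_ey_e\frac{\partial^2}{\partial y_e^2}
+\frac14\Bigl(\frac{\partial^2}{\partial\zeta_1^2}+\frac{\partial^2}{\partial\zeta_2^2}\Bigr).
$$
By Hopf's strong maximum principle \cite[Theorem 3.5]{GT}, a function with $\cH u\leq0$ that attains an interior minimum is constant. So if $u$ vanishes at one point, it vanishes identically.
\end{proof}

\begin{theorem}\label{th:sharp}
Suppose $c_i(\Phi)=1$. This is so if $i\leq1$, or if $\Delta$ is an $i$-dimensional flag or balanced complex. Then
\begin{equation}\label{eq:sharp}
\prod_{\lambda\neq0}(z+\lambda)\leq\prod_{A\neq\emptyset}(z+y_A)^{m_A}
\end{equation}
for all strictly positive $y$ and all $z\geq0$, and the following are equivalent.
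\begin{enumerate}
\item Equality holds in \eqref{eq:sharp} at some such point $(y,z)$.
\item All $m_A$ are nonnegative, and for every strictly positive $y$, the nonzero eigenvalues of $L''_i(y)$ are the numbers $y_A$, each repeated $m_A$ times.
\item $L''_i(\one_T)$ has integer eigenvalues for every $T\subseteq V$.
\end{enumerate}
\end{theorem}

\begin{proof}
The inequality follows from Lemma \ref{th:exchange} and Theorem \ref{th:main}. Assume (1). By Theorem \ref{th:main}, the two sides of \eqref{eq:sharp} agree as rational functions of $z$, for each $y$. Choosing $y$ with distinct subset sums shows that no $m_A$ is negative, and comparing roots gives (2). Letting $y\to\one_T$ shows that (2) implies (3). Finally, (3) gives equality at $y=\one_V$, by Theorem \ref{th:exact}.
\end{proof}

Integrating over $z$ gives bounds on power sums of the eigenvalues.

\begin{corollary}\label{th:powers}
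If $c_i(\Phi)=1$ and $y$ is strictly positive, then $\sum_\lambda\lambda^\alpha\leq\sum_Am_Ay_A^\alpha$ for $0<\alpha<1$. The reverse inequality holds for $1<\alpha<2$.
\end{corollary}

\begin{proof}
Both sides of \eqref{eq:sharp} have degree $r(V)$, so
$$
\sum_\lambda\log(1+\lambda/z)\leq\sum_Am_A\log(1+y_A/z)\qquad(z>0).
$$
For $0<\alpha<1$, the integral $\int_0^\infty\log(1+\lambda/z)z^{\alpha-1}dz$ is a positive constant times $\lambda^\alpha$. For $1<\alpha<2$, the same is true of $\int_0^\infty(\lambda/z-\log(1+\lambda/z))z^{\alpha-1}dz$, and we also use $\tr L(y)=\sum_ey_er(\{e\})=\sum_Am_Ay_A$.
\end{proof}

\section{Graphs}\label{se:graphs}

We now make the bound explicit for a simple graph $G$ on $V$, viewed as a complex of dimension at most one, with $i=1$. Let $N(T)$ be the set of vertices with a neighbor in $T$, and let $N[T]=T\cup N(T)$. Write $G[T]$ for the induced subgraph and $\kappa$ for the number of components.

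In the cokernel of $\partial^T\colon C_1\to C_0$, an edge inside $T$ identifies its two endpoints. An edge with exactly one endpoint in $T$ kills the other endpoint. Therefore
\begin{equation}\label{eq:graph.rank}
r(T)=\abs{N[T]}-\kappa(G[T]).
\end{equation}

The matrix $\partial_1(y)\partial_1(y)^*$ is obtained from the usual Laplacian with edge weights $y_uy_v$ by dividing row $v$ and column $v$ by $\sqrt{y_v}$, for each $v$. If $G$ is connected, the matrix-tree theorem thus gives
\begin{equation}\label{eq:matrix.tree}
\prod_{\lambda\neq0}\lambda=y_V\sum_\Upsilon\prod_vy_v^{\deg_\Upsilon(v)-1},
\end{equation}
where $\Upsilon$ runs over the spanning trees of $G$.

\subsection{Spanning trees}

\begin{theorem}\label{th:graphs}
Every graph satisfies \eqref{eq:sharp}, and every connected graph satisfies \eqref{eq:trees}. In both inequalities, equality holds if and only if $G$ is a cograph.
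\end{theorem}

\begin{proof}
Theorem \ref{th:sharp} gives \eqref{eq:sharp}. By \eqref{eq:minors}, the nonzero eigenvalues of $L''_1(\one_T)$ are the nonzero Laplacian eigenvalues of $G[T]$, together with the nonzero numbers $\abs{N(v)\cap T}$ for $v\notin T$. So equality holds exactly when all induced subgraphs of $G$ are Laplacian integral. This is true for cographs, which are Laplacian integral \cite{Merris} and closed under taking induced subgraphs. It is false for all other graphs, by Example \ref{ex:path}.

Now let $G$ be connected, and put $r'(T)=\abs{N[T]}-1$ for $T\neq\emptyset$. Since $\abs{N[T]}$ counts the vertices $v$ for which $N[v]$ meets $T$, we have $Q_{r'}(\one_V,0)=\frac1n\prod_v(d_v+1)$. By \eqref{eq:graph.rank}, $r'(T)-r(T)=(\kappa(G[T])-1)_+$, which vanishes at $T=V$. Lemma \ref{th:compare} and \eqref{eq:matrix.tree} now show that \eqref{eq:trees} is the case $y=\one_V$, $z=0$ of \eqref{eq:sharp}.
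\end{proof}

Cographs are generated from single vertices by disjoint unions and $1$-skeleta of joins \cite{CLS}. These operations preserve the spectral recursion, and the $3$-edge path violates it \cite{Duval}. The extremal graphs are therefore exactly those whose induced subgraphs all satisfy the spectral recursion.

\subsection{Bipartite graphs}

Different weights give different bounds on $\tau(G)$. For a bipartite graph, it helps to make one side much heavier than the other. The next corollary, without its exponential factor, is Ho's inequality \cite{Ho}.

\begin{corollary}\label{th:ferrers}
Let $G$ be a connected bipartite graph with nonempty parts $V_1$ and $V_2$. Let $U_s$ contain each vertex of $V_2$ independently with probability $1-e^{-s}$. Then
$$
\tau(G)\leq\frac{\prod_vd_v}{\abs{V_1}\abs{V_2}}\cdot
\exp\Bigl(-\int_0^\infty\Ex\bigl(\kappa(G[N[U_s]])-1\bigr)_+\frac{ds}s\Bigr).
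$$
\end{corollary}

\begin{proof}
Define $\rho_1(T)=r(T)$ for $T\subseteq V_1$, and $\rho_2(U)=r(V_1\cup U)-r(V_1)$ for $U\subseteq V_2$. By \eqref{eq:graph.rank},
$$
\rho_1(T)=\abs{N(T)}
\quad\text{and}\quad
\rho_2(U)=\abs{N(U)}-\kappa(G[N[U]]).
$$
Apply \eqref{eq:sharp} with $z=0$, weight $K$ on $V_1$, and weight $1$ on $V_2$. Divide by $K^{r(V_1)}=K^{\abs{V_2}}$, and let $K\to\infty$. The degrees of the vertices of $V_1$ in a spanning tree sum to $n-1$, so by \eqref{eq:matrix.tree} the left side tends to $\abs{V_1}\tau(G)$. The right side tends to
$$
\prod_{A\cap V_1\neq\emptyset}\abs{A\cap V_1}^{m_A}
\prod_{\emptyset\neq A\subseteq V_2}\abs{A}^{m_A}
=Q_{\rho_1}(\one_{V_1},0)\,Q_{\rho_2}(\one_{V_2},0).
$$
The first factor is $\prod_{v\in V_2}d_v$. To evaluate the second, apply Lemma \ref{th:compare} to $\rho_2$ and the function $\rho'$ given by $\rho'(U)=\abs{N(U)}-1$ for $U\neq\emptyset$. The two functions agree at $V_2$, and $Q_{\rho'}(\one_{V_2},0)=\abs{V_2}^{-1}\prod_{v\in V_1}d_v$.
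\end{proof}

\subsection{Degrees in a random spanning tree}

Lemma \ref{th:subharmonic} has a probabilistic meaning of its own.

\begin{corollary}\label{th:variance}
Let $\Upsilon$ be a uniformly random spanning tree of a connected graph on $n\geq2$ vertices, with nonzero Laplacian eigenvalues $\lambda_1,\ldots,\lambda_{n-1}$. Then
$$
\sum_v\Var\bigl(\deg_\Upsilon(v)\bigr)\geq n-2+\frac1n-\sum_{j=1}^{n-1}\frac1{\lambda_j}.
$$
Equality holds for every connected cograph.
\end{corollary}

\begin{proof}
Evaluate $\cH\log p_V\geq0$ at $y=\one_V$ and $z=0$. The derivative in $z$ is $\sum_j1/\lambda_j$. By \eqref{eq:matrix.tree}, the second derivative in $y_v$ is
$$
\Var(\deg_\Upsilon(v))-\Ex(\deg_\Upsilon(v)-1)-1/n^2.
$$
The expectations sum to $n-2$, which gives the inequality. For a cograph, $p_V=Q_r$, so $\cH\log p_V=0$.
\end{proof}

\section{The constant in higher dimensions}\label{se:constant}

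At $y=\one_V$, matroids and shifted complexes satisfy \eqref{eq:sharp} with equality in every dimension, by Theorem \ref{th:exact}, whatever their exchange constants are. Together with Theorem \ref{th:sharp}, this suggests that the constant in Theorem \ref{th:main} is unnecessary.

\begin{conjecture}\label{th:conjecture}
Inequality \eqref{eq:sharp} holds for every simplicial pair and every $i$.
\end{conjecture}

A proof will need a further idea, because Lemma \ref{th:subharmonic} becomes false in dimension two if $c$ is replaced by $1$.

\begin{example}\label{ex:rp2}
Let $\Delta$ be the six-vertex projective plane, with facets $[e,j,j+1]$ and $[j,j+1,j+3]$ for $j\in\mathbb Z/5$. Let $f=\log\det(z+L''_2(y))$. Give $e$ weight $y_e$ and the other vertices weight $1$. The Fourier transform on $\mathbb Z/5$ splits $L''_2(y)$ into five blocks
$$
\begin{pmatrix}y_e+\alpha&\sqrt{y_e}\\ \sqrt{y_e}&\beta\end{pmatrix},
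\qquad\alpha=2-2\cos\theta,\quad\beta=3+2\cos2\theta,
$$
one for each $\theta=2\pi k/5$ with $0\leq k\leq4$. The corresponding factor $p=(z+y_e+\alpha)(z+\beta)-y_e$ of the determinant satisfies
$$
\frac{\partial}{\partial y_e}\Bigl(\frac{\partial}{\partial y_e}-\frac{\partial}{\partial z}\Bigr)\log p
=\frac{\beta-\alpha-1}{p^2}.
$$
Euler's identity for $f_z$ gives $\cH f=\sum_vy_v(f_{y_vy_v}-f_{y_vz})$, and $\Delta$ is vertex-transitive. So at $y=\one_V$, with $w=z+3$,
$$
\cH f=6\Bigl(\frac4{(w^2-5)^2}-\frac2{w^2(w-\sqrt5)^2}-\frac2{w^2(w+\sqrt5)^2}\Bigr)
=-\frac{120}{w^2(w^2-5)^2}<0.
$$
\end{example}

\begin{thebibliography}{99}

\bibitem{Bai} H. Bai, The Grone--Merris conjecture, \textit{Trans. Amer. Math. Soc.} \textbf{363} (2011), 4463--4474.

\bibitem{CL} F. R. K. Chung and R. P. Langlands, A combinatorial Laplacian with vertex weights, \textit{J. Combin. Theory Ser. A} \textbf{75} (1996), 316--327.

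\bibitem{CLS} D. G. Corneil, H. Lerchs, and L. Stewart Burlingham, Complement reducible graphs, \textit{Discrete Appl. Math.} \textbf{3} (1981), 163--174.

\bibitem{Denham} G. Denham, The combinatorial Laplacian of the Tutte complex, \textit{J. Algebra} \textbf{242} (2001), 160--175.

\bibitem{Duval} A. M. Duval, A common recursion for Laplacians of matroids and shifted simplicial complexes, \textit{Doc. Math.} \textbf{10} (2005), 583--618.

\bibitem{DKM} A. M. Duval, C. J. Klivans, and J. L. Martin, Simplicial matrix-tree theorems, \textit{Trans. Amer. Math. Soc.} \textbf{361} (2009), 6073--6114.

\bibitem{DR} A. M. Duval and V. Reiner, Shifted simplicial complexes are Laplacian integral, \textit{Trans. Amer. Math. Soc.} \textbf{354} (2002), 4313--4344.

\bibitem{EM} C. L. Epstein and R. Mazzeo, \textit{Degenerate Diffusion Operators Arising in Population Biology}, Ann. of Math. Stud. 185, Princeton Univ. Press, 2013.

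\bibitem{GT} D. Gilbarg and N. S. Trudinger, \textit{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{Ho} B. S. Ho, The Ferrers bound for spanning trees in bipartite graphs, arXiv:2603.17997.

\bibitem{Huang} J. Huang, The Duval--Reiner conjecture: counterexamples and partial-sum inequalities, arXiv:2607.20051.

\bibitem{KNS} S. Klee, B. Narayanan, and L. Sauermann, Sharp estimates for spanning trees, arXiv:2102.01669.

\bibitem{KRS} W. Kook, V. Reiner, and D. Stanton, Combinatorial Laplacians of matroid complexes, \textit{J. Amer. Math. Soc.} \textbf{13} (2000), 129--148.

\bibitem{Merris} R. Merris, Laplacian graph eigenvectors, \textit{Linear Algebra Appl.} \textbf{278} (1998), 221--236.

\bibitem{ZSF} H.-Z. Zhang, Y.-M. Song, and Y.-Z. Fan, Degree majorization and Laplacian eigenvalue sums for simplicial complexes, arXiv:2607.20910.

\end{thebibliography}

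\end{document}
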